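# Stability Estimates and a Flux Correction Algorithm for Mixed Finite Elements on Arbitrary Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed finite element methods are stable when the discrete divergence or curl has a bounded right inverse. The known bounds depend on the shape of the elements, and we determine exactly when this dependence can be removed. In 2D, Raviart–Thomas and Brezzi–Douglas–Marini elements of every degree are stable on every triangulation, with an explicit constant that depends only on the size of the domain. With essential boundary conditions this holds if and only if the domain is convex. In three or more dimensions it fails on every domain, for every operator of the de Rham complex except the gradient.

## 1 Introduction

Mixed finite element methods approximate fluxes and electromagnetic fields by piecewise polynomials whose normal or tangential components are continuous. Unlike Lagrange elements for a coercive problem, they do not inherit stability from the differential equation. One has to prove a discrete inf-sup condition or, equivalently, a discrete Poincaré inequality. General accounts are given in [3, 6].

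The analysis aims at a stability constant that does not depend on the mesh. For shape-regular meshes this follows from bounded commuting projections [3, 9]; see [11] for a survey of proofs and constants. The related Poincaré–Friedrichs inequalities for nonconforming elements were proved under shape regularity by Brenner [8] and Vohralík [23].

Less is known when the elements degenerate, as they do in mesh morphing and interface tracking [10, 22]. Acosta and Durán [2] extended the maximum angle theory of Babuška and Aziz [4] to mixed and nonconforming elements, and [1] treats tetrahedra of any order. Kobayashi and Tsuchiya [17] replaced the angle condition in 2D by a condition on the circumradius. Ishizaka, Kobayashi and Tsuchiya [16] obtained an analogue in 3D. These results use an interpolation operator, and their constants deteriorate with it.

Oswald [20] showed that the Crouzeix–Raviart method can fail to converge on distorted meshes. Such a failure need not come from instability. Lagrange elements are stable on all meshes, so their behaviour is purely a matter of approximation. This is why they converge on many meshes where interpolation does not [10, 15, 18].

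To our knowledge, it has remained open whether the *stability* of mixed methods needs any mesh condition. We settle this question in every dimension and for every polynomial degree. On a polygon contained in a disc of radius $R$, the discrete Poincaré constant of the divergence is at most $2.2R$ on every triangulation (Theorem 3.7). The same holds with essential boundary conditions if the polygon is convex. In all other cases, apart from the gradient, no uniform bound exists (Theorem 3.8). As consequences, planar mixed methods are quasi-optimal on all meshes, and the planar Poincaré–Friedrichs inequality for nonconforming elements needs no mesh condition.

The starting point is the stress tensor correction of Wang, Liao, Lin and Zhang [24]. In their analysis of atomistic/continuum coupling, a residual determines its stress only up to a divergence-free field. In 2D that field has a potential, which they choose so as to sharpen the estimate. We use the same freedom for a flux with prescribed divergence, and choose the potential so that the flux has no mean rotation about any vertex. The shapes of the triangles then enter the estimate only through terms with a favourable sign.

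This choice leads to Floater's mean value weights [12]. The sign is a discrete counterpart of the saddle property of planar elliptic equations [13, Chapter 12], whose combinatorial form appears in [14]. The counterexamples build on the locking caused by bands of flat triangles [4, 18, 22].

Section 2 introduces the spaces and the stability constants. Section 3 proves the planar estimate, constructs the counterexamples, and collects the main theorems. Section 4 gives the algorithm, the applications, and an example showing that the exponent $2$ is critical. Section 5 lists remaining questions, and Appendix A contains a mesh construction.

## 2 Formulation

We fix the spaces in § 2.1 and the constants in § 2.2. The freedom in the choice of a flux is described in § 2.3.

### 2.1 Meshes and finite element spaces

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded, connected Lipschitz polyhedron. A *mesh* $\mathcal T$ is any finite face-to-face partition of $\overline\Omega$ into closed simplices of positive volume. We write $h_T=\operatorname{diam}T$ and $h=\max_T h_T$. The $L^p$ norm is $\|\cdot\|_p$, and $\|\cdot\|=\|\cdot\|_2$. Let $P_\ell(\mathcal T)$ be the space of discontinuous piecewise polynomials of degree at most $\ell$, and $\Pi_\ell$ the $L^2$ projection onto it.

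For $0\le k\le n-1$, let $H\Lambda^k$ be the space of $k$-forms $A$ with $A$ and $dA$ in $L^2$. Fix $r\ge1$, and let $V^k\subset H\Lambda^k$ be either of the standard spaces $\mathcal P_r^-\Lambda^k(\mathcal T)$ and $\mathcal P_r\Lambda^k(\mathcal T)$ of [3]. Its members have piecewise polynomial coefficients of degree at most $r$. A ring, as in $\mathring V^k$, indicates zero trace on $\partial\Omega$, the *essential* boundary condition.

Both families contain the Whitney forms. The canonical interpolant $I_{\mathcal T}$ onto the Whitney forms is defined element by element. On smooth forms it satisfies $dI_{\mathcal T}=I_{\mathcal T}d$.

The case $k=0$ gives Lagrange elements, and $k=1$ gives Nédélec edge elements. For $k=n-1$ we identify forms with vector fields, $d$ with the divergence, and the trace with the normal component. Then $V^{n-1}$ is one of two spaces:

- the Raviart–Thomas space $RT_{r-1}$, with shape functions $P_{r-1}^n+xP_{r-1}$;
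- the Brezzi–Douglas–Marini space $BDM_r\supset RT_{r-1}$, with shape functions $P_r^n$.

The divergence maps both onto $P_{r-1}(\mathcal T)$.

### 2.2 Stability constants

The *discrete Poincaré constant* $C_k(\mathcal T)$ is the smallest number $C$ such that every $B\in dV^k$ has a potential $A\in V^k$ with
$$dA=B,\qquad \|A\|\le C\|B\|. \tag{2.1}$$
Replacing $V^k$ by $\mathring V^k$ defines $\mathring C_k(\mathcal T)$.

The inf-sup constant of the mixed Poisson problem in $H(\operatorname{div})\times L^2$ equals $(1+C_{n-1}^2)^{-1/2}$. The smallest nonzero discrete Maxwell eigenvalue in a perfectly conducting cavity equals $\mathring C_1^{-2}$. Our question is whether $C_k$ and $\mathring C_k$ are bounded over all meshes of a given domain.

### 2.3 Flux formulation

Let $n=2$, and let $J$ be the counterclockwise rotation by $\pi/2$. Let $S_0$ be the space of continuous piecewise affine functions that vanish on $\partial\Omega$.

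**Lemma 2.1.** *If $b\in P_0(\mathcal T)$ has mean zero, there is $\tau_0\in\mathring{RT}_0$ with $\operatorname{div}\tau_0=b$. Every field in*
$$\operatorname{Adm}(\tau_0):=\{\tau_0+J\nabla f:\ f\in S_0\}$$
*also belongs to $\mathring{RT}_0$ and has divergence $b$.*

*Proof.* A field in $\mathring{RT}_0$ is determined by its fluxes through the interior edges. Choose a spanning tree of the element adjacency graph. Set the fluxes off the tree to zero, and determine the others from the leaves inward. The equation at the root holds because $\int b=0$.

The field $J\nabla f$ is piecewise constant. Its normal component on an edge is, up to sign, the tangential derivative of $f$. This is single-valued and vanishes on $\partial\Omega$. ∎

The field $\tau_0$ can be arbitrarily large. Following the approach of [24], we look for a good representative in $\operatorname{Adm}(\tau_0)$.

## 3 Stability Analysis

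The planar bound is proved in § 3.1 and the negative results in § 3.2. They are combined in § 3.3.

### 3.1 Flux estimate in 2D

Throughout this subsection, $n=2$ and $\overline\Omega\subset\{|x|\le R\}$.

**Theorem 3.1.** *Let $\Omega$ be convex, let $\mathcal T$ be any mesh, and let $b\in P_0(\mathcal T)$ have mean zero. There is $\tau\in\mathring{RT}_0$, depending linearly on $b$, such that $\operatorname{div}\tau=b$ and*
$$\int_\Omega \Big(\Phi(\tau\cdot\xi)+(x\cdot\xi)\,b\,\Phi'(\tau\cdot\xi)\Big)\,dx\le\frac18\int_\Omega\big(R^2-(x\cdot\xi)^2\big)\,b^2\,\Phi''(\tau\cdot\xi)\,dx \tag{3.1}$$
*for every unit vector $\xi$ and every convex $\Phi\in C^2(\mathbb R)$ with $\Phi(0)=0$.*

The proof has three steps.

1. Correct the flux so that it has no mean rotation about any interior vertex.
2. Deduce an inequality at each vertex from the convexity of $\Phi$.
3. Write the difference of the two sides of (3.1) as a sum of these vertex terms.

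#### 3.1.1 Flux correction

Extend $\tau\in\mathring{RT}_0$ by zero, and put $e_\theta=(\cos\theta,\sin\theta)$. At a vertex $z$, define the angular component
$$H_z(\tau;\theta):=\lim_{s\downarrow0}\tau(z+se_\theta)\cdot Je_\theta .$$
When $e_\theta$ points along an edge, this is the normal component on that edge. Hence $H_z$ is continuous and $2\pi$-periodic in $\theta$, also at boundary vertices.

**Lemma 3.2.** *Exactly one $\tau\in\operatorname{Adm}(\tau_0)$ satisfies*
$$\int_0^{2\pi}H_z(\tau;\theta)\,d\theta=0\qquad\text{at every interior vertex }z. \tag{3.2}$$

*Proof.* We have $H_z(J\nabla f;\theta)=\nabla f\cdot e_\theta$. For $0<\alpha<\pi$,
$$\int_\gamma^{\gamma+\alpha}e_\theta\,d\theta=\tan(\alpha/2)\,(e_\gamma+e_{\gamma+\alpha}).$$
Therefore (3.2) for $\tau=\tau_0+J\nabla f$ is the square linear system
$$\sum_{z'\sim z}\frac{\tan(\alpha_{zz'}/2)+\tan(\alpha'_{zz'}/2)}{|z'-z|}\,\big(f(z')-f(z)\big)=-\int_0^{2\pi}H_z(\tau_0;\theta)\,d\theta . \tag{3.3}$$
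The sum runs over the neighbours of $z$, and $\alpha_{zz'},\alpha'_{zz'}$ are the two angles at $z$ adjacent to the edge $zz'$.

These are the mean value weights of [12], and they are positive on every mesh. A solution of the homogeneous system thus attains its maximum and minimum on $\partial\Omega$, so it vanishes. The system is therefore uniquely solvable. ∎

From now on $\tau$ is this field, and we write $H_z(\theta)$ for $H_z(\tau;\theta)$.

#### 3.1.2 The vertex inequality

At every vertex $z$ there is an angle $\theta_z$ with
$$H_z(\theta_z)+H_z(\theta_z+\pi)=0. \tag{3.4}$$
At an interior vertex, the left-hand side is a continuous function of the angle with mean zero, so it has a zero. At a boundary vertex, take the direction of a boundary edge. By convexity the line through that edge does not meet the open set $\Omega$, so both terms vanish.

Both sides of (3.1) are continuous in $\xi$, so we may exclude finitely many directions. After rotating the coordinates, we may thus assume that $\xi=(1,0)$ and that no edge and no vector $e_{\theta_z}$ is vertical.

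An element $T$ with vertex $z$ occupies a sector $\theta_{T,z}^-<\theta<\theta_{T,z}^+$. Define
$$Q_z:=\sum_{T\ni z}\big(\tan\theta^+_{T,z}-\tan\theta^-_{T,z}\big)\,\Phi\big(\tau_1|_T(z)\big).$$

**Lemma 3.3.** *At every vertex, $Q_z\ge0$.*

*Proof.* At a boundary vertex we may add the exterior sector to the sum, since $\Phi(0)=0$. The sum is also unchanged if we split sectors along the rays $\theta_z$ and $\theta_z+\pi$. It is enough to treat each of the two resulting half-planes.

Let one of them be divided by the angles $\theta_0<\dots<\theta_m=\theta_0+\pi$. Let $(u_i,v_i)$ be the limit of $\tau$ at $z$ within the $i$th sector, and put
$$c_i=\tan\theta_i-\tan\theta_{i-1}.$$
Then $\sum_i c_i=0$. Exactly one sector, say the $j$th, contains a vertical direction, and $c_i>0$ for $i\ne j$.

On the $i$th sector, $H_z(\theta)=v_i\cos\theta-u_i\sin\theta$. Consequently
$$c_iu_i=\frac{H_z(\theta_{i-1})}{\cos\theta_{i-1}}-\frac{H_z(\theta_i)}{\cos\theta_i}.$$
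The sum telescopes, and (3.4) gives
$$\sum_ic_iu_i=\frac{H_z(\theta_0)+H_z(\theta_0+\pi)}{\cos\theta_0}=0.$$
It follows that
$$\sum_ic_i\Phi(u_i)=\sum_{i\ne j}c_i\Big(\Phi(u_i)-\Phi(u_j)-\Phi'(u_j)(u_i-u_j)\Big),$$
which is nonnegative because $\Phi$ is convex. ∎

#### 3.1.3 Summation over the elements

For $g\in C^2(\mathbb R)$, Green's formula gives $\int_Tg''(x_1)\,dx=\oint_{\partial T}g'(x_1)\,dx_2$. On an edge of slope $s$ we have $dx_2=s\,dx_1$. Integrating along the edges and collecting terms at the vertices yields
$$\int_Tg''(x_1)\,dx=\sum_{z\text{ vertex of }T}\big(\tan\theta^+_{T,z}-\tan\theta^-_{T,z}\big)\,g(z_1). \tag{3.5}$$

On $T$, the field $\tau$ is a constant vector plus $bx/2$. Thus $\tau_1|_T$ depends only on $x_1$ and has derivative $b/2$. Apply (3.5) to
$$g=\tfrac12(R^2-x_1^2)\,\Phi(\tau_1|_T)$$
and sum over $T$. We obtain
$$\int_\Omega\Big(-\Phi(\tau_1)-x_1b\,\Phi'(\tau_1)+\tfrac18(R^2-x_1^2)\,b^2\,\Phi''(\tau_1)\Big)dx=\sum_z\tfrac12(R^2-z_1^2)\,Q_z .$$
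The right-hand side is nonnegative by Lemma 3.3. This proves Theorem 3.1. ∎

#### 3.1.4 General polygons

**Corollary 3.4.** *Let $\Omega$ be any polygon and $\mathcal T$ any mesh. There is a linear map $b\mapsto\tau$ from $P_0(\mathcal T)$ to $RT_0$ with $\operatorname{div}\tau=b$ and*
$$\|\tau\|\le\Big(1+\frac{\sqrt5}2\Big)R\,\|b\|,\qquad \|\tau\|_p\le4pR\,\|b\|_p\quad(2\le p<\infty). \tag{3.6}$$
*If $\Omega$ is convex and $b$ has mean zero, then $\tau\in\mathring{RT}_0$.*

*Proof.* A plane straight-line graph can be completed to a triangulation of its convex hull by adding edges. Hence $\mathcal T$ is part of a mesh of the convex hull $\widehat\Omega$, which lies in the same disc. We work on $\widehat\Omega$ and restrict to $\Omega$ at the end.

Extend $b$ by zero, let $\bar b$ be its mean over $\widehat\Omega$, and put $b'=b-\bar b$. Let $\tau'$ be the field of Theorem 3.1 for $b'$, and set
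$$\tau=\tau'+\bar b\,x/2 .$$
Then $\operatorname{div}\tau=b$. In the situation of the last assertion, $\widehat\Omega=\Omega$ and $\tau=\tau'$.

Take $\Phi(u)=u^2$ in (3.1) and add the inequalities for the two coordinate directions. Completing the square gives
$$\|\tau'+b'x\|^2\le\frac14\int(2R^2+3|x|^2)\,|b'|^2\le\frac54R^2\|b\|^2 .$$
Now $\tau=(\tau'+b'x)-(b'-\bar b/2)\,x$. Since $b'$ is orthogonal to constants, $\|b'-\bar b/2\|\le\|b\|$. The first bound follows.

Next take $\Phi(u)=|u|^p$ and put $Y=pR\|b'\|_p$. Hölder's inequality gives
$$\|\tau_i'\|_p^2\le Y\|\tau_i'\|_p+Y^2/8,\qquad i=1,2,$$
so $\|\tau'_i\|_p\le9Y/8$. For $p\ge2$ we have $\|\tau'\|_p^2\le\|\tau_1'\|_p^2+\|\tau_2'\|_p^2$. Together with $\|\bar b\|_p\le\|b\|_p$ and $\|b'\|_p\le2\|b\|_p$, this yields
$$\|\tau\|_p\le\Big(\tfrac{9\sqrt2}{4}\,p+\tfrac12\Big)R\|b\|_p\le4pR\|b\|_p.\qquad∎$$

#### 3.1.5 Higher polynomial degree

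The remaining part of the divergence can be inverted on each element separately. We use the Legendre operator of the triangle; compare [7].

**Lemma 3.5.** *Let $b\in P_{r-1}(T)$ have mean zero on a triangle $T\subset\{|x|\le R\}$. There is $\tau\in P_{r-1}^2+xP_{r-1}$ with zero normal component on $\partial T$ such that*
$$\operatorname{div}\tau=b,\qquad\|\tau\|_{L^2(T)}^2\le\tfrac13R^2\|b\|_{L^2(T)}^2.$$

*Proof.* Let $z_i$ be the vertices of $T$ and $\lambda_i$ its barycentric coordinates. Put
$$M(x)=\sum_i\lambda_i\,z_i\otimes z_i-x\otimes x=\sum_{i<j}\lambda_i\lambda_j\,(z_i-z_j)\otimes(z_i-z_j).$$
These two expressions show that $0\le M\le R^2I$ on $T$, and that $M\nu=0$ on an edge with normal $\nu$. Hence $L\varphi=-\operatorname{div}(M\nabla\varphi)$ is symmetric in $L^2(T)$.

For $\varphi\in P_\ell$, the first expression gives $L\varphi-\ell(\ell+2)\varphi\in P_{\ell-1}$. By symmetry, $L$ is multiplication by $\ell(\ell+2)$ on the orthogonal complement of $P_{\ell-1}$ in $P_\ell$. Thus $L\varphi=b$ has a solution $\varphi\in P_{r-1}$ with $\int_Tb\varphi\le\frac13\int_Tb^2$.

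The field $\tau=-M\nabla\varphi$ has the required form, normal component and divergence. Moreover,
$$\int_T|\tau|^2\le R^2\int_TM\nabla\varphi\cdot\nabla\varphi=R^2\int_Tb\varphi.\qquad∎$$

### 3.2 Instability

Overlapping facets at a very small distance force the trace of a discrete field to be close to a single polynomial. We first turn this observation into a necessary condition for uniform stability, and then violate that condition in three ways.

#### 3.2.1 Locking along sheets

A *sheet* is a bounded, connected, relatively open subset $\Sigma$ of a hyperplane, together with a unit normal $\nu$. We require $\Sigma\subset\Omega$, except under essential boundary conditions. There we extend forms by zero and require only that every compact $K\subset\Sigma$ satisfies $K+t\nu\subset\Omega$ for all small $t>0$.

A form $A\in H\Lambda^k$ has a distributional trace on a sheet, defined by Stokes' formula. This trace depends continuously on $A$ and commutes with $d$.

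**Lemma 3.6.** *Suppose that $C_k(\mathcal T)\le C_*$ for all meshes with $h\le h_0$. Consider finitely many pairwise disjoint sheets. Let $A_0$ be a smooth $k$-form with compact support in $\Omega$ such that $dA_0$ vanishes near the closures of the sheets.*

*Then there is $A\in H\Lambda^k$ with $dA=dA_0$ whose trace on each sheet is a single polynomial form of degree at most $r$. The same holds for $\mathring C_k$, and then $A$ has zero trace on $\partial\Omega$.*

*Proof.* Take a mesh $\mathcal T_0$ of size at most $h_0$ from a shape-regular family. Let $U$ be the union of its elements that meet the closure of a sheet. If $\mathcal T_0$ is fine enough, the elements meeting $\operatorname{supp}dA_0$ are disjoint from $U$. Put $B=I_{\mathcal T_0}dA_0$.

In each sheet choose a connected, relatively open subset whose closure is compact in the sheet. Cover that closure by the relative interiors of finitely many closed $(n-1)$-simplices that lie in the sheet and have diameter less than $h_0/2$. Number all these simplices $F_1,\dots,F_N$, and let $\nu_j$ be the normal of the sheet containing $F_j$.

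For small $\varepsilon>0$, the translates $F_j+j\varepsilon\nu_j$ are pairwise disjoint and lie in the interior of $U$. They are therefore facets of pairwise disjoint thin $n$-simplices in the interior of $U$. Lemma A.1 gives a mesh $\mathcal T_\varepsilon$ of size at most $h_0$ that contains these simplices and all elements of $\mathcal T_0$ meeting $\operatorname{supp}dA_0$.

Since interpolation is local, $B=I_{\mathcal T_\varepsilon}dA_0=dI_{\mathcal T_\varepsilon}A_0$. The hypothesis provides a discrete form $A_\varepsilon$ on $\mathcal T_\varepsilon$ with
$$dA_\varepsilon=B,\qquad\|A_\varepsilon\|\le C_*\|B\|. \tag{3.7}$$
Its trace on $F_j+j\varepsilon\nu_j$ is a polynomial of degree at most $r$.

Let $\eta$ be a smooth $(n-1-k)$-form with compact support in the relative interior of $F_j$. Suppose that $\int P\wedge\eta=0$ for every polynomial $k$-form $P$ of degree at most $r$. Extend $\eta$ constantly in the direction $\nu_j$, and apply Stokes' formula on the prism between $F_j$ and its translate. The top face contributes nothing and the prism has volume $O(\varepsilon)$. Hence
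$$|\langle\operatorname{tr}_{F_j}A_\varepsilon,\eta\rangle|\le C_\eta\sqrt\varepsilon\,\big(\|A_\varepsilon\|+\|B\|\big).$$

By (3.7), a subsequence of $A_\varepsilon$ converges weakly in $H\Lambda^k$. The trace of the limit annihilates every such $\eta$, so it is a polynomial on the relative interior of each $F_j$. These polynomials agree on overlaps. The trace is therefore a single polynomial on each of the connected subsets chosen above.

Having a polynomial trace of degree at most $r$ on a given open set defines a closed subspace of $H\Lambda^k$. This property, the relations (3.7) and the boundary condition all pass to weak limits. Let the chosen subsets increase to the whole sheets and take a weak limit. Finally refine $\mathcal T_0$, so that $B\to dA_0$ in $L^2$, and take a weak limit again. ∎

For $k=n-1$ we use two further facts.

First, every $b\in C_c^\infty(\Omega)$ with mean zero is the divergence of a field in $C_c^\infty(\Omega)^n$, because $\Omega$ is connected.

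Second, let $P$ be a convex polytope and $\tau\in H(\operatorname{div};P)$. Suppose that the normal trace of $\tau$ is a bounded function outside a finite union $Z$ of $(n-2)$-dimensional polytopes. Then $\int_P\operatorname{div}\tau$ equals the integral of that function over $\partial P$. Indeed, $Z$ has zero $H^1$ capacity. There are thus cutoffs $0\le\chi_j\le1$ that vanish near $Z$, tend to $1$ off $Z$, and satisfy $\|\nabla\chi_j\|\to0$. Apply the divergence theorem to $\chi_j\tau$ and let $j\to\infty$.

#### 3.2.2 Nonconvex polygons

Let $n=2$, let $\Omega$ be nonconvex, and suppose that $\mathring C_1$ is bounded for $h\le h_0$.

Take the reentrant corners in turn. At each, prolong one adjacent side into $\Omega$ until it first meets $\partial\Omega$ or an earlier cut. Skip the corner if this prolongation starts along an earlier cut. No reentrant angle remains, so the cuts divide $\Omega$ into convex pieces. There are at least two, say $P$ and $P'$.

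For each cut, form a sheet from the open cut, its initial corner, and a short open part of the prolonged side. Its normal is the inward normal of that side. These sheets are pairwise disjoint.

Choose $b\in C_c^\infty(P\cup P')$ with $\int_Pb=1$ and $\int_{P'}b=-1$. Lemma 3.6 gives a field $\tau$ with $\operatorname{div}\tau=b$, zero normal trace on $\partial\Omega$, and a polynomial normal trace on each sheet. Each polynomial vanishes on a segment of $\partial\Omega$, so it vanishes identically.

The normal trace on $\partial P$ is thus zero outside finitely many points. This gives $\int_Pb=0$, a contradiction.

#### 3.2.3 The divergence for $n\ge3$

Suppose that $C_{n-1}$ or $\mathring C_{n-1}$ is bounded for $h\le h_0$. Put $m=r+1$. After a translation and a dilation, $[0,2m+1]^n\subset\Omega$. Define the disjoint sets
$$I=\bigcup_{j=0}^m(2j,2j+1),\qquad E=\{0,1,\dots,2m+1\}.$$
With indices taken modulo $n$, the sheets are the connected components of
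$$\Sigma^i=\{x:\ x_i\in E,\quad 0<x_{i+1}<2m+1,\quad x_l\in I\text{ for }l\ne i,i+1\},\qquad i=1,\dots,n.$$
For $i\ne j$, a common point of $\Sigma^i$ and $\Sigma^j$ would require both $j=i+1$ and $i=j+1$. This is impossible for $n\ge3$, so the sheets are pairwise disjoint.

For $\alpha\in\{0,\dots,m\}^n$, put
$$K_\alpha=\prod_i(2\alpha_i,2\alpha_i+1),\qquad w_\alpha=\prod_i(-1)^{\alpha_i}\binom m{\alpha_i}.$$
Every open facet of every cube $K_\alpha$ lies in exactly one sheet. A sheet in $\Sigma^i$ contains $m+1$ such facets. They have the same outward normal, and their cubes differ only in the index $\alpha_{i+1}$.

Suppose that the normal trace of $\tau$ on each sheet is a polynomial of degree at most $r$. The flux through these facets is then a polynomial of degree at most $r$ in $\alpha_{i+1}$, so its $m$th finite difference is zero. Summing over the sheets gives
$$\sum_\alpha w_\alpha\int_{K_\alpha}\operatorname{div}\tau=0. \tag{3.8}$$

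Let $b$ be the difference of two smooth bumps of integral one. The first is supported in $K_0$, and the second in $\Omega\setminus[0,2m+1]^n$. Lemma 3.6 gives a field $\tau$ as above with $\operatorname{div}\tau=b$. The left-hand side of (3.8) then equals $1$, a contradiction.

#### 3.2.4 Form degrees $1\le k\le n-2$

Suppose that $C_k$ or $\mathring C_k$ is bounded for $h\le h_0$. We may assume that $\{|x|\le6\}\subset\Omega$. Write $x=(y,s,x_n)$ with $y\in\mathbb R^{k+1}$ and $s\in\mathbb R^{n-k-2}$. If $k=n-2$, all factors involving $s$ are omitted. We use the single sheet
$$\Sigma=\{1<|y|<4,\ \ |s|<1,\ \ x_n=0\},$$
which is connected because $k\ge1$.

Take $\beta\in C_c^\infty(\{|y|<1\})$ with integral one. Let $\vartheta$ be a smooth $k$-form on $\mathbb R^{k+1}$ with $d\vartheta=\beta\,dy$, where $dy$ is the volume form. Put $A_0=\psi\vartheta$, where $\psi\in C_c^\infty(\Omega)$ equals one for $|x|\le5$. Then $dA_0$ vanishes near $\overline\Sigma$.

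Let $A$ be given by Lemma 3.6, and let $P$ be its polynomial trace on $\Sigma$. We have $dP=0$ on $\Sigma$. Since $P$ is a polynomial, $dP=0$ on the whole hyperplane.

Let $\zeta=\chi(y)\varphi(s)\,ds$. Here $\chi$ is smooth, equals one for $|y|\le2$ and vanishes for $|y|\ge3$, while $\varphi\in C_c^\infty(\{|s|<1\})$ has integral one. The form $d\zeta=d\chi\wedge\varphi\,ds$ has compact support in $\Sigma$. Integrating by parts twice in the hyperplane $x_n=0$, we get
$$1=\int dA_0\wedge\zeta=\pm\langle\operatorname{tr}A,d\zeta\rangle=\pm\int P\wedge d\zeta=\pm\int dP\wedge\zeta=0,$$
a contradiction.

### 3.3 Main results

**Theorem 3.7.** *Let $\Omega$ be a polygon contained in a disc of radius $R$. For every mesh, every $r\ge1$ and both element families,*
$$C_1(\mathcal T)\le2.2\,R .$$
*If $\Omega$ is convex, then also $\mathring C_1(\mathcal T)\le2.2\,R$.*

*Proof.* Given $b\in P_{r-1}(\mathcal T)$, apply Corollary 3.4 to $\Pi_0b$. Apply Lemma 3.5 to $b-\Pi_0b$ on each element. The sum $\tau$ of these fields lies in $RT_{r-1}\subset BDM_r$ and has divergence $b$. By the Cauchy–Schwarz inequality,
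$$\|\tau\|\le\Big(1+\frac{\sqrt5}2\Big)R\|\Pi_0b\|+\frac R{\sqrt3}\|b-\Pi_0b\|\le\Big[\Big(1+\frac{\sqrt5}2\Big)^2+\frac13\Big]^{1/2}R\|b\|.$$
The last constant is less than $2.2$. If $\Omega$ is convex and $b$ has mean zero, then $\tau$ has zero normal trace on $\partial\Omega$. ∎

**Theorem 3.8.** *Fix $\Omega\subset\mathbb R^n$, a form degree $0\le k\le n-1$, a polynomial degree $r\ge1$, an element family, and $h_0>0$. Let the suprema run over all meshes of $\Omega$ with $h\le h_0$.*

1. *$\sup C_k(\mathcal T)<\infty$ if and only if $k=0$ or $n=2$.*
2. *$\sup\mathring C_k(\mathcal T)<\infty$ if and only if $k=0$, or $n=2$ and $\Omega$ is convex.*

*Proof.* For $k=0$, the continuous Poincaré and Friedrichs inequalities apply, since $V^0\subset H^1$ contains the constants and $\mathring V^0\subset H_0^1$. The other bounded cases are Theorem 3.7. All remaining cases were excluded in §§ 3.2.2–3.2.4. ∎

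## 4 Algorithm and Applications

We summarize the construction, apply it to mixed and nonconforming methods, and examine the range of exponents in (3.6).

### 4.1 Flux correction algorithm

**Algorithm 1.** The input is a planar mesh and $b\in P_0(\mathcal T)$.

1. Complete the mesh to the convex hull, extend $b$ by zero, and compute its mean $\bar b$.
2. Construct $\tau_0\in\mathring{RT}_0$ with divergence $b-\bar b$ along a spanning tree.
3. Solve (3.3) for $f\in S_0$.
4. Return the restriction of $\tau_0+J\nabla f+\bar b\,x/2$ to $\Omega$.

The output satisfies (3.6) for all $2\le p<\infty$ at once. There is one unknown per interior vertex. Up to sign, the matrix in (3.3) is an M-matrix on every mesh.

### 4.2 Model problem

Let $n=2$ and $g\in L^2(\Omega)$. Let $u\in H_0^1(\Omega)$ solve $\Delta u=g$, and put $\sigma=\nabla u$. The mixed method seeks $\sigma_h\in V^1$ and $u_h\in P_{r-1}(\mathcal T)$ with
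$$(\sigma_h,\tau)+(u_h,\operatorname{div}\tau)=0\quad\text{for all }\tau\in V^1,\qquad\operatorname{div}\sigma_h=\Pi_{r-1}g.$$

**Corollary 4.1.** *On every mesh,*
$$\|\sigma-\sigma_h\|\le\inf_{\tau\in V^1}\big(\|\sigma-\tau\|+2.2R\,\|\operatorname{div}(\sigma-\tau)\|\big),\qquad\|\Pi_{r-1}u-u_h\|\le2.2R\,\|\sigma-\sigma_h\|.$$
*Suppose in addition that $\mathcal T$ is an arbitrary refinement of a mesh $\mathcal T_H$, with discrete flux $\sigma_H$ and $L^2$ projection $\Pi^H$ onto $P_{r-1}(\mathcal T_H)$. Then*
$$\|\sigma-\sigma_h\|\le\|\sigma-\sigma_H\|+1.3\Big(\sum_{K\in\mathcal T_H}h_K^2\,\|g-\Pi^Hg\|_{L^2(K)}^2\Big)^{1/2}. \tag{4.1}$$

*Proof.* For all $\tau\in V^1$,
$$(\sigma-\sigma_h,\tau)=-(\Pi_{r-1}u-u_h,\operatorname{div}\tau). \tag{4.2}$$
Thus $\sigma_h$ is the closest field to $\sigma$ among the discrete fields with divergence $\Pi_{r-1}g$. Theorem 3.7 corrects any $\tau\in V^1$ to such a field, which gives the first bound. The second follows by testing (4.2) with the field of Theorem 3.7 for the divergence $\Pi_{r-1}u-u_h$.

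Each coarse triangle $K$ is convex and lies in a disc of radius $h_K/\sqrt3$. The function $\Pi_{r-1}(g-\Pi^Hg)$ has mean zero on $K$. Apply the second part of Theorem 3.7 to it on each $K$, and add the resulting fields to $\sigma_H\in V^1$. The sum has divergence $\Pi_{r-1}g$. Since $2.2/\sqrt3<1.3$, we obtain (4.1). ∎

Hence no subdivision of a good planar mesh, however degenerate, can increase the flux error by more than the data oscillation. This extends to mixed methods the observation of Hannukainen, Korotov and Křížek [15] for Lagrange elements.

**Remark 4.2.** For $n\ge3$ the discrete solutions themselves can blow up. For $RT_0$, the argument of § 3.2.3 uses (3.7) only for $B=\Pi_0b$, with one fixed $b\in C_c^\infty(\Omega)$. The discrete field of least norm with this divergence is the mixed solution for $g=b$. For this smooth load there are therefore meshes with $h\to0$ and $\|\sigma_h\|\to\infty$.

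### 4.3 Nonconforming elements

Let $n=2$ and let $v$ be piecewise $H^1$, with elementwise gradient $\nabla_hv$. Write $[v]$ for its jump across an edge $e$, with $[v]=v$ on $\partial\Omega$. Let $\omega_e$ be the union of the elements containing $e$, and put
$$\mathcal J(v)^2=\sum_e\frac3{|\omega_e|}\Big(\int_e[v]\Big)^2 .$$

**Corollary 4.3.** *On every planar mesh,*
$$\|v\|\le\tfrac94R\,\big(\|\nabla_hv\|+\mathcal J(v)\big). \tag{4.3}$$
*If $\Omega$ is convex and $v$ has mean zero, the boundary edges may be omitted from $\mathcal J$.*

*Proof.* Take $\tau$ from Corollary 3.4 with $b=\Pi_0v$. Its normal component is constant on each edge, so
$$\|\Pi_0v\|^2=-\int_\Omega\nabla_hv\cdot\tau+\sum_e(\tau\cdot\nu_e)\int_e[v].$$
The boundary terms vanish in the convex, mean-zero case. The edge midpoint rule is exact for quadratics, and so $\sum_e\frac13|\omega_e|(\tau\cdot\nu_e)^2\le\|\tau\|^2$. Therefore
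$$\|\Pi_0v\|\le\big(1+\tfrac{\sqrt5}2\big)R\,\big(\|\nabla_hv\|+\mathcal J(v)\big).$$
The Poincaré constant of a convex set is at most its diameter divided by $\pi$ [21]. This gives $\|v-\Pi_0v\|\le(2R/\pi)\|\nabla_hv\|$. Adding the squares proves (4.3). ∎

On shape-regular meshes $|\omega_e|\simeq|e|^2$, and (4.3) is the inequality of [8]. For Crouzeix–Raviart functions with Dirichlet conditions, $\mathcal J(v)=0$. Their Friedrichs constant $C_F$ is thus at most $9R/4$ on every planar mesh. In particular, Crouzeix–Raviart solutions remain bounded in energy even when they fail to converge.

For $n\ge3$, the constant $C_F$ is unbounded on every domain. To see this, let $v$ be the Crouzeix–Raviart solution of $-\Delta v=b$ with $b\in P_0(\mathcal T)$. Marini's field [19] is
$$\tau|_T=-\nabla v+b\,(x-x_T)/n,$$
where $x_T$ is the barycentre of $T$. It satisfies $\sum_T\int_{\partial T}(\tau\cdot\nu)\,w=0$ for every Crouzeix–Raviart test function $w$, so it lies in $RT_0$. Its divergence is $b$, and $\|\tau\|\le(C_F+h)\|b\|$. A uniform bound on $C_F$ would contradict Theorem 3.8.

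### 4.4 A seven-triangle example

**Proposition 4.4.** *Let $1<p<2$ and let $\Omega$ be any polygon. There is no constant $C_*$ such that, on every mesh, each mean-zero $b\in P_0(\mathcal T)$ is the divergence of some $\tau\in RT_0$ with $\|\tau\|_p\le C_*\|b\|_p$.*

*Proof.* We subdivide one element of a fixed mesh. After a fixed affine change of variables, with the corresponding Piola transform, its vertices are $a_j=e^{2\pi ij/3}$, $j\in\mathbb Z/3\mathbb Z$. For small $\delta>0$ and $0<\varepsilon\ll\delta$, insert the vertices
$$z_j=\delta e^{i\gamma}a_j,\qquad\gamma=\frac\pi3-\arccos\frac\delta2+\varepsilon .$$
At $\varepsilon=0$, the points $z_{j-1},z_j,a_j$ lie on a line in this order. For $\varepsilon>0$ the element is divided into seven triangles:

- the central triangle $K=z_0z_1z_2$;
- three flat triangles $z_{j-1}z_ja_j$;
- three triangles $T_j=z_ja_ja_{j+1}$, which stay nondegenerate as $\delta,\varepsilon\to0$.

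Let $b=\mathbf 1_K-(|K|/|T_0|)\mathbf 1_{T_0}$, so that $\|b\|_p\le C\delta^{2/p}$. Suppose that $\operatorname{div}\tau=b$ and $\|\tau\|_p\le C_*\|b\|_p$. The flux out of $K$ is $|K|\simeq\delta^2$. Hence $|\tau\cdot\nu|\ge c\delta$ on some edge $z_{j-1}z_j$.

Fix $\delta$. The adjacent flat triangle has area of order $\varepsilon$. The field $\tau$ is divergence-free there, hence constant, and so has size $O(\varepsilon^{-1/p})$. The edges $z_{j-1}z_j$ and $z_ja_j$ are parallel up to an angle $O(\varepsilon)$. The normal components on them therefore differ by $O(\varepsilon^{1-1/p})$.

For small $\varepsilon$ we get $|\tau\cdot\nu|\ge c\delta/2$ on the edge $z_ja_j$ of $T_j$. Equivalence of norms on $T_j$ gives $\|\tau\|_p\ge c'\delta$. Thus $C_*\ge c''\delta^{1-2/p}$, which is impossible as $\delta\to0$. ∎

For $1<p<\infty$, the lowest-order planar divergence therefore has a mesh-independent right inverse in $L^p$ exactly when $p\ge2$.

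## 5 Conclusion

We have determined when the discrete Poincaré inequalities of the finite element de Rham complex hold uniformly over all simplicial meshes. Apart from the gradient, this happens only in 2D, and under essential boundary conditions only on convex domains. The planar bound is explicit and independent of the polynomial degree. It comes from one divergence-free correction of the flux.

Stability does not make every mesh a good mesh. Corollary 4.1 reduces the convergence of planar mixed methods to approximation in $H(\operatorname{div})$, and that can still fail on degenerate meshes.

We have not found the optimal constant in Theorem 3.7, nor decided whether the $L^p$ bound has a uniform analogue at $p=\infty$. We have also not treated boundary conditions that are essential on only part of $\partial\Omega$. In 3D some mesh condition is necessary by Theorem 3.8, and the weakest sufficient one remains to be found.

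## Appendix A Extension to a mesh

The following is a variant of a standard extension result in piecewise linear topology; compare [5].

**Lemma A.1.** *Let $U$ be a union of elements of a mesh $\mathcal T_0$ of $\Omega$. Let $S_1,\dots,S_N$ be pairwise disjoint closed $n$-simplices in the interior of $U$. Then some mesh of $\Omega$ contains every $S_j$ and every element of $\mathcal T_0$ disjoint from $U$. Its size is at most the larger of the size of $\mathcal T_0$ and $2\max_j\operatorname{diam}S_j$.*

*Proof.* Dilate each $S_j$ slightly about its barycentre to a simplex $S_j'$, keeping these pairwise disjoint and in the interior of $U$. Cut $U$ by all hyperplanes that contain a facet of $\mathcal T_0$ or of some $S_j'$. Discard the cells inside the $S_j'$, and subdivide the others barycentrically. This triangulates
$$W=U\setminus\bigcup_j\operatorname{int}S_j'.$$
Every proper face of an $S_j'$, and every face of $\mathcal T_0$ lying in $\partial U$, is a union of simplices of this triangulation.

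The rest of $\overline\Omega$ is covered by the $S_j$, the elements outside $U$, and the frusta $\operatorname{conv}(F\cup F')$. Here $F$ is a proper face of some $S_j$ and $F'$ is its dilate. Treat these polytopes and their faces in order of increasing dimension:

- Those contained in $W$ are already triangulated.
- Keep the $S_j$ and their faces, and keep all simplices of $\mathcal T_0$ disjoint from $U$.
- Triangulate each remaining one by joining its barycentre to its already triangulated boundary.

Each face is triangulated only once, so the result is face-to-face. Every new simplex lies in an element of $\mathcal T_0$ or in some $S_j'$, which gives the bound on the size. ∎

## References

[1] G. Acosta, T. Apel, R. G. Durán and A. L. Lombardi, *Error estimates for Raviart–Thomas interpolation of any order on anisotropic tetrahedra*, Math. Comp. 80 (2011).

[2] G. Acosta and R. G. Durán, *The maximum angle condition for mixed and nonconforming elements: application to the Stokes equations*, SIAM J. Numer. Anal. 37 (1999).

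[3] D. N. Arnold, R. S. Falk and R. Winther, *Finite element exterior calculus, homological techniques, and applications*, Acta Numer. 15 (2006).

[4] I. Babuška and A. K. Aziz, *On the angle condition in the finite element method*, SIAM J. Numer. Anal. 13 (1976).

[5] R. H. Bing, *The Geometric Topology of 3-Manifolds*, AMS, 1983.

[6] D. Boffi, F. Brezzi and M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013.

[7] D. Braess and C. Schwab, *Approximation on simplices with respect to weighted Sobolev norms*, J. Approx. Theory 103 (2000).

[8] S. C. Brenner, *Poincaré–Friedrichs inequalities for piecewise $H^1$ functions*, SIAM J. Numer. Anal. 41 (2003).

[9] S. H. Christiansen and R. Winther, *Smoothed projections in finite element exterior calculus*, Math. Comp. 77 (2008).

[10] M. Duprez, V. Lleras and A. Lozinski, *Finite element method with local damage on the mesh*, arXiv:1808.06350.

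[11] A. Ern, J. Guzmán, P. Potu and M. Vohralík, *Discrete Poincaré inequalities: a review on proofs, equivalent formulations, and behavior of constants*, preprint, 2024.

[12] M. S. Floater, *Mean value coordinates*, Comput. Aided Geom. Design 20 (2003).

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[14] S. J. Gortler, C. Gotsman and D. Thurston, *Discrete one-forms on meshes and applications to 3D mesh parameterization*, Comput. Aided Geom. Design 23 (2006).

[15] A. Hannukainen, S. Korotov and M. Křížek, *The maximum angle condition is not necessary for convergence of the finite element method*, Numer. Math. 120 (2012).

[16] H. Ishizaka, K. Kobayashi and T. Tsuchiya, *Crouzeix–Raviart and Raviart–Thomas finite-element error analysis on anisotropic meshes violating the maximum-angle condition*, Jpn. J. Ind. Appl. Math. 38 (2021).

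[17] K. Kobayashi and T. Tsuchiya, *Error analysis of Crouzeix–Raviart and Raviart–Thomas finite element methods*, Jpn. J. Ind. Appl. Math. 35 (2018).

[18] V. Kučera, *On necessary and sufficient conditions for finite element convergence*, arXiv:1601.02942.

[19] L. D. Marini, *An inexpensive method for the evaluation of the solution of the lowest order Raviart–Thomas mixed method*, SIAM J. Numer. Anal. 22 (1985).

[20] P. Oswald, *Nonconforming P1 elements on distorted triangulations: lower bounds for the discrete energy norm error*, Appl. Math. 62 (2017).

[21] L. E. Payne and H. F. Weinberger, *An optimal Poincaré inequality for convex domains*, Arch. Rational Mech. Anal. 5 (1960).

[22] A. Quiriny, V. Kučera, J. Lambrechts, N. Moës and J.-F. Remacle, *The tempered finite element method*, arXiv:2411.17564.

[23] M. Vohralík, *On the discrete Poincaré–Friedrichs inequalities for nonconforming approximations of the Sobolev space $H^1$*, Numer. Funct. Anal. Optim. 26 (2005).

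[24] H. Wang, M. Liao, P. Lin and L. Zhang, *A posteriori error estimation and adaptive algorithm for atomistic/continuum coupling in 2D*, arXiv:1702.02701.
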